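# Widths of weighted Sobolev classes on John domains: critical smoothness and exact asymptotic constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a weighted Sobolev embedding on a John domain factors through the unweighted embedding on a cube. We use this to extend Vasil'eva's theorem on widths to the excluded critical smoothness values, to a larger class of weights, and to Gelfand widths. The constants are independent of the domain and the weights. For all Gelfand widths, and for a range of Kolmogorov and linear widths, we replace the order estimates by equalities. In particular, we obtain Weyl-type laws outside the Hilbert space setting.

## 1. Introduction

### 1.1. Setting

Throughout, $r,d\in\mathbb N$, $1<p\le\infty$, $1\le q<\infty$, and
$$\frac1\varkappa:=\frac rd+\frac1q-\frac1p>0 .$$
Functions are real, and $|\nabla^rf|$ is any fixed norm of the vector of $r$-th derivatives. The set $\Omega\subset\mathbb R^d$ is a bounded John domain: for some $x_*\in\Omega$ and $a>0$, every point of $\Omega$ is joined to $x_*$ by a unit speed curve $\gamma$ with $B(\gamma(t),at)\subset\Omega$. For measurable weights $g,v\ge0$, put
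$$W^r_{p,g}(\Omega)=\{f:\nabla^rf=g\varphi,\ \|\varphi\|_p\le1\},\qquad \|f\|_{L_{q,v}}=\|vf\|_q .$$

For an operator $A:X\to Y$, let $s_n$ denote any one of the Kolmogorov, Gelfand and approximation numbers
$$d_n(A)=\inf_{\dim E\le n}\sup_{\|x\|\le1}\operatorname{dist}(Ax,E),\quad c_n(A)=\inf_{\operatorname{codim}E\le n}\|A|_E\|,\quad a_n(A)=\inf_{\operatorname{rank}F\le n}\|A-F\| .$$
We say that $A$ *factors through $B$ with constant $C$* if $A=UBV$ with $\|U\|\|V\|\le C$. Then $s_n(A)\le Cs_n(B)$.

Let $\mathcal P$ be the space of polynomials of degree less than $r$, and let $\nu=\dim\mathcal P$. Let $X_g$ consist of the functions in the span of $W^r_{p,g}(\Omega)$ that are orthogonal to $\mathcal P$ on the Whitney cube $W_0\ni x_*$. Its norm is $\|\nabla^rf/g\|_p$, where $0/0=0$. We study
$$I_{g,v}:X_g\to L_q(\Omega),\qquad f\mapsto vf .$$
The Kolmogorov, Gelfand and linear widths of $W^r_{p,g}(\Omega)$ in $L_{q,v}$ are the numbers $s_n(I_{g,v})$, up to a shift of the index by at most $\nu$. This shift does not affect any asymptotic statement below.

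If $q\le\max(p,2)$, put $\omega_n(p,q)=n^{-r/d+(1/p-1/q)_+}$. Otherwise, with $\theta_1=\frac rd-(\frac1p-\frac12)_+$ and $\theta_2=\frac q{2\varkappa}$, put
$$\omega_n(p,q)=\begin{cases}n^{-\min(\theta_1,\theta_2)},&\theta_1\ne\theta_2,\\ (n/\log n)^{-\theta_1},&\theta_1=\theta_2.\end{cases}$$
The equality $\theta_1=\theta_2$ means that $r/d=1/p$ if $p\le2$, and that $r/d=\eta:=\frac{1/p-1/q}{1-2/q}$ if $p\ge2$.

The *rate* $\omega_n$ is $\omega_n(p,q)$ for $d_n$, and $\omega_n(q',p')$ for $c_n$. For $a_n$ it is the former if $1/p+1/q\ge1$, and the latter otherwise. Thus $\omega_n=n^{-\theta}$ or $\omega_n=(n/\log n)^{-\theta}$ for some $\theta>0$. In the second case the rate is *critical*.

The rate is *regular* if $\omega_n=n^{-r/d+(1/p-1/q)_+}$. This holds for $d_n$ when $q\le\max(p,2)$, for $c_n$ when $p\ge\min(q,2)$, and for $a_n$ unless $p<2<q$.

### 1.2. Previous results

For the unweighted embedding on a cube, $s_n\asymp\omega_n$ whenever the rate is not critical. This is due to Birman–Solomyak, Kashin, Gluskin, Kulanin and others; see [Vy].

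Vasil'eva [V1] considers the following weights.

**(V)** $g=g_0\tilde g$ and $v=v_0\tilde v$, where $g_0\in L_\alpha$, $v_0\in L_\beta$, $\alpha>p'$, $\beta>q$, and $\tilde g\tilde v\in L_{\tilde\varkappa}$ with $1/\tilde\varkappa=1/\varkappa-1/\alpha-1/\beta\ge0$. Here $\tilde g$ is a decreasing, and $\tilde v$ an increasing, doubling function of the distance to a closed subset of $\partial\Omega$. Both equal $1$ if $\tilde\varkappa=\infty$.

For $d_n$ and $a_n$ with a **non-critical** rate, she proves that $\limsup s_n/\omega_n\le C\|gv\|_\varkappa$. Her constant depends on $a,\alpha,\beta$ and the doubling constant. She proves a matching lower bound when **both** $g$ and $v$ belong to $L_+$, the class of a.e. limits from below of step functions on cubes. Her later work, for example [V2], gives order estimates for special weights whose singularities can change the rate.

Sharp results at critical smoothness are known in unweighted settings. Malykhin found $d_n(B^1_{1,u}[0,1],L_q)$ and $d_n(W^1_1[0,1],L_q)$ [M1, M2]. Guo [G] recently found the approximation numbers of critical Besov embeddings on Lipschitz domains for $p<2<q$.

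Exact asymptotic constants are classical for $p=q=2$ [BS] and have been studied for one-dimensional Hardy operators [LE]. Novak [N, Remark 12] asks for analogues of the Hilbert space result for $W^r_p\to L_q$: does the constant exist, and does it depend only on the volume of the domain?

### 1.3. New results

Cubes have sides parallel to the axes. We write $\ell(Q)$ for the side length, $\lambda Q$ for the concentric dilate, and $\langle f\rangle_{t,Q}=|Q|^{-1/t}\|f\|_{L_t(Q)}$. Weights are extended by zero outside $\Omega$.

Call $(g,v)$ *admissible* if there are finite $\sigma>p'$ and $\tau>q$ such that $g\in L_{\sigma,\rm loc}(\Omega)$, $v\in L_\tau(\Omega)$, and, for every $\Lambda\ge1$,
$$\mathcal M_\Lambda(g,v)(x):=\sup_{Q\ni x,\ 2Q\subset\Omega}\langle g\rangle_{\sigma,Q}\langle v\rangle_{\tau,\Lambda Q}\quad\text{belongs to }L_\varkappa(\Omega).$$
All weights (V) are admissible, as shown in §2.

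Lower bounds use a regularity condition on $g$ only.

**(N)** For a.e. $z$ with $g(z)v(z)>0$, we have $\langle(g(z)/g-1)_+\rangle_{p,Q}\to0$ as the cubes $Q\ni z$ shrink to $z$.

This holds if $g\in L_+$. By Lebesgue's theorem, it also holds if $p<\infty$ and $1/g\in L_{p,\rm loc}(\Omega)$.

Let $T$ be the embedding of $\{f\in W^r_p(\mathbb R^d):f=0\text{ off }[0,1]^d\}$ into $L_q([0,1]^d)$. Let $N$ be the embedding of $\{f\in W^r_p([0,1]^d):f\perp\mathcal P\}$ into the same space. Both domains carry the norm $\|\nabla^rf\|_p$.

**Theorem 1 (factorization).** If $(g,v)$ is admissible, then $I_{g,v}$ factors through $T$ with constant $C\|\mathcal M_\Lambda(g,v)\|_\varkappa$. Here $\Lambda=\Lambda(a,d)$ and $C=C(p,q,r,d,\sigma,\tau,a)$.

**Theorem 2 (all smoothness values).** There is $C=C(p,q,r,d)$ such that, for all three sequences $s_n$, all John domains and all admissible weights,
$$\limsup_{n\to\infty}\frac{s_n(I_{g,v})}{\omega_n}\le C\|gv\|_\varkappa .$$
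If (N) holds, then also $\liminf_{n\to\infty} s_n(I_{g,v})/\omega_n\ge C^{-1}\|gv\|_\varkappa$.

Let $\overline C$ and $\underline C$ be the upper and lower limits of $s_n(N)/\omega_n$. They are positive and finite.

**Theorem 3 (exact constants).** Let $(g,v)$ be admissible.

**(a)** Assume (N) and one of the following:

- **(E1)** $s_n=c_n$;
- **(E2)** $s_n=d_n$, $p<q$, and either $p<2$ or $r/d\le\eta$;
- **(E3)** $p=2$ and the norm $|\cdot|$ is Euclidean.

Then
$$\limsup_{n\to\infty}\frac{s_n(I_{g,v})}{\omega_n}=\overline C\,\|gv\|_\varkappa,\qquad \liminf_{n\to\infty}\frac{s_n(I_{g,v})}{\omega_n}=\underline C\,\|gv\|_\varkappa .$$

**(b)** For any of the three sequences with a regular rate, $\overline C=\underline C=:C_*$, and
$$\limsup_{n\to\infty} n^\theta s_n(I_{g,v})\le C_*\|gv\|_\varkappa,\qquad \lim_{n\to\infty} n^\theta s_n(I_{1,1})=C_*|\Omega|^{1/\varkappa}.$$

For example, under (N) the Weyl law
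$$\lim_{n\to\infty}n^\theta s_n(I_{g,v})=C_*\Big(\int_\Omega(gv)^\varkappa\Big)^{1/\varkappa}$$
holds for Kolmogorov widths if $1<p<q\le2$, and for Gelfand widths if $p\ge\min(q,2)$. Part (b) answers Novak's question for these classes at every regular rate.

Theorem 2 contains the main theorem of [V1]. It removes the excluded smoothness values, the assumption $v\in L_+$, and the dependence of the constant on the domain and the weights.

To my knowledge, Theorems 1–3 are new apart from the special cases in §1.2. I also know of no earlier sharp order for $d_n$ when $2<p<q$ and $r/d=\eta$, even on a cube. The unweighted rate $(\log n/n)^{1/2}$ is closely related to [M1, G], and I claim no novelty for it.

Two questions are not settled here: whether $\overline C=\underline C$ for non-regular rates, and whether (a) holds outside (E1)–(E3).

## 2. Preliminaries

Put $M_tf(x)=\sup_{Q\ni x}\langle f\rangle_{t,Q}$, with the supremum over open cubes. This operator is of weak type $(t,t)$ and is bounded on $L_u$ for $t<u\le\infty$.

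**The hypotheses.** Suppose (V) holds, and choose $p'<\sigma<\alpha$ and $q<\tau<\beta$. If $x\in Q$ and $2Q\subset\Omega$, the distance to any subset of $\partial\Omega$ is at least $\ell(Q)/2$ on $Q$. Hence $\tilde g\le C\tilde g(x)$ on $Q$, and $\tilde v\le C_\Lambda\tilde v(x)$ on $\Lambda Q\cap\Omega$. Therefore
$$\mathcal M_\Lambda(g,v)\le C\,\tilde g\tilde v\,M_\sigma g_0\,M_\tau v_0\in L_\varkappa$$
by Hölder's inequality. Monotonicity of $\tilde g$ was not used.

The admissible class is strictly larger than (V). Let $0\in\Omega$ and $r/d<1/p$, and take $g=|x|^\mu$, $v=|x|^{-\mu}$ with $d/\varkappa\le\mu<d/q$. Then $\mathcal M_\Lambda(g,v)$ is bounded for $\tau<d/\mu$. However, $v\notin L_\varkappa$, so (V) fails.

Condition (N) cannot simply be omitted. Let $r=1$, $p>d\ge2$, $v=1$ and $g=1_E$, where $E$ is a product of Cantor sets of positive measure inside a cube $\Omega$. Every function in the class is continuous, and constant on the connected dense set $\Omega\setminus E$. So the class consists of constants, although $\|gv\|_\varkappa>0$.

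**Polynomials.** Let $P_Q$ be the $L_2(Q)$-orthogonal projection onto $\mathcal P$. For $0\le j\le r$ and $1\le t\le\infty$ we have the standard bounds
$$\langle\nabla^j(f-P_Qf)\rangle_{t,Q}\le C\ell(Q)^{r-j}\langle\nabla^rf\rangle_{t,Q},\qquad \sup_{\lambda Q}|P_Qf|\le C_\lambda\langle f\rangle_{1,Q}.\tag{1}$$
Rescaling test functions biorthogonal to a basis of $\mathcal P$ gives linear maps $B_Q:\mathcal P\to C_c^\infty(\operatorname{int}Q)$ with
$$P_QB_Q\pi=\pi,\qquad|\nabla^jB_Q\pi|\le C\ell(Q)^{-j}\langle\pi\rangle_{1,Q}.\tag{2}$$

**Model operators.** Define $T_Q$ and $N_Q$ like $T$ and $N$, but on the cube $Q$. Let $J_Q:Z(Q)\to L_q(Q)$ be the embedding of $Z(Q)=W^r_p(Q)$, normed by $\|\nabla^rf\|_p+\ell(Q)^{-r}\|f\|_p$. By dilation,
$$\lambda T_Q\ \text{ is isometrically equivalent to }\ T_{Q'}\quad\text{when }|Q'|=\lambda^\varkappa|Q|,\tag{3}$$
and likewise for $N_Q$ and $J_Q$.

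Extension from $Q$ to functions supported in $2Q$ [S, Ch. VI], together with (1) and (3), shows that $J_Q$ and $N_Q$ factor through $T_Q$ with a constant $b=b(p,q,r,d)$. Conversely, the map $f\mapsto f-P_Qf$ shows that $T_Q$ factors through $N_Q$ with constant $1$, modulo an operator of rank at most $\nu$.

Unless stated otherwise, a direct sum of operators acts from the $\ell_p$-sum of the domains to the $\ell_q$-sum of the targets.

**Lemma 1.** For a finite or countable family of cubes $Q_i$ and numbers $\lambda_i>0$, the operator $\bigoplus\lambda_iJ_{Q_i}$ factors through $T$ with constant $C(\sum\lambda_i^\varkappa|Q_i|)^{1/\varkappa}$, provided the sum is finite.

*Proof.* The operator factors with constant $b$ through $\bigoplus T_{Q_i'}$, where $\ell(Q_i')$ is a power of $2$ and $\lambda_i^\varkappa|Q_i|\le|Q_i'|\le2^d\lambda_i^\varkappa|Q_i|$. Place these cubes, in order of decreasing size, as disjoint dyadic subcubes of a dyadic cube $Q$ with $|Q|\le2^d\sum|Q_i'|$. Summation and restriction factor $\bigoplus T_{Q_i'}$ through $T_Q$ with constant $1$. Now apply (3). ∎

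**Whitney cubes.** For an open set $O$ of finite measure, let $\mathcal W(O)$ be the family of maximal dyadic cubes $R$ with $11\overline R\subset O$. These cubes partition $O$. The open cube $24R$ contains a point outside $O$. On $5R$, the $\ell_\infty$-distance to $\mathbb R^d\setminus O$ lies between $3\ell(R)$ and $14\ell(R)$.

Consequently the cubes $5R$ have bounded overlap, and if two of them meet, their sides differ by a factor of at most $4$. For touching cubes of $\mathcal W(O)$ the factor is at most $2$.

## 3. Smoothing with norm close to one

The next construction is a mollifier with variable step, in the spirit of [B, Ch. 2].

**Lemma 2.** Let $O$ be open with $|O|<\infty$, and let $0<\varepsilon\le1$. There are a linear operator $\mathcal A$ on $W^r_1(\mathbb R^d)$ and a positive linear operator $\mathcal K$ with the following properties.

1. $\mathcal Af=f$ and $\nabla^r\mathcal Af=\nabla^rf$ a.e. off $O$. Also $P_R\mathcal Af=P_Rf$ for $R\in\mathcal W(O)$.
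2. $|\nabla^r\mathcal Af|\le\mathcal K|\nabla^rf|$ a.e., and $\|\mathcal K\|_{L_t\to L_t}\le1+\varepsilon$ for $1\le t\le\infty$.
3. $\mathcal KF=F$ off $O$, and $|\mathcal KF|\le C_\varepsilon\langle F\rangle_{1,2R}$ on each $R\in\mathcal W(O)$. The constant does not depend on $O$.

*Proof.* Take a smooth probability density $\xi_0$ supported in $[-1,1]^d$. For $0<t<1$, put
$$\xi=\sum_{i=0}^{r-1}\gamma_i\,t^{-id}\xi_0(\cdot/t^i),\qquad \gamma_i=\prod_{0\le k<r,\ k\ne i}\frac{t^k}{t^k-t^i}.$$
By Lagrange interpolation, $\int\xi=1$ and the moments of $\xi$ of orders $1,\dots,r-1$ vanish. As $t\to0$, we have $\gamma_{r-1}\to1$, and the other $\gamma_i$ tend to $0$. Fix $t$ so that $\|\xi\|_1\le1+\varepsilon/2$. Constants below may depend on $\xi$, but not on the parameter $0<\delta\le1/20$.

Let $\xi_R$ be the $L_1$-normalized dilate of $\xi$ to scale $\delta\ell(R)$. Choose $0\le\phi_R\in C_c^\infty(\frac32R)$ with $\sum_R\phi_R=1_O$ and $|\nabla^j\phi_R|\le C\ell(R)^{-j}$. Define
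$$\mathcal A^0f=f+\sum_R\phi_R\,(f*\xi_R-f),\qquad \mathcal Af=\mathcal A^0f+\sum_RB_RP_R(f-\mathcal A^0f).$$
For $0\le j\le r$, measurable $E$, and $\ell=\ell(R)$, Taylor's formula gives
$$\|\nabla^j(f*\xi_R-f)\|_{L_1(E)}\le C(\delta\ell)^{r-j}\|\nabla^rf\|_{L_1(E+[-\delta\ell,\delta\ell]^d)} .$$
Together with (1) and (2), this yields
$$|\nabla^jB_RP_R(f-\mathcal A^0f)|\le C\delta^r\ell^{r-j}\langle\nabla^rf\rangle_{1,2R}.\tag{4}$$
By bounded overlap, both series converge absolutely in $W^r_1(\mathbb R^d)$. Their terms are compactly supported in $O$. This and (2) prove property 1.

Let $x\in R_0\in\mathcal W(O)$. Let $Q_x\subset2R_0$ be the cube with centre $x$ and side $10\delta\ell(R_0)$, and put $\pi=P_{Q_x}f$. Since $\pi*\xi_R=\pi$,
$$\nabla^r\mathcal A^0f(x)=\sum_R\nabla^r\big[\phi_R\cdot((f-\pi)*\xi_R)\big](x).$$
Apply the Leibniz rule. By (1), a term with $j<r$ derivatives on the convolution is at most $C\delta^{r-j}\langle\nabla^rf\rangle_{1,Q_x}$. With (4), this gives $|\nabla^r\mathcal Af|\le\mathcal K|\nabla^rf|$, where $\mathcal KF=F$ off $O$ and
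$$\mathcal KF(x)=\sum_R\phi_R(x)(F*|\xi_R|)(x)+C\delta\Big(\frac1{|Q_x|}\int_{Q_x}F+\frac1{|2R_0|}\int_{2R_0}F\Big),\qquad x\in R_0 .$$

On $O$, this is an integral operator whose kernel $k(x,y)$ vanishes for $y\notin O$. Clearly $\int k(x,y)\,dy\le\|\xi\|_1+C\delta$. Moreover,
$$\sum_R\int\phi_R(x)|\xi_R(x-y)|\,dx\le\|\xi\|_1\sum_{R:\,y\in2R}(\phi_R(y)+C\delta)\le\|\xi\|_1+C\delta .$$
By bounded overlap, the two averages contribute at most $C\delta$ to $\int k(x,y)\,dx$. Fix $\delta$ small enough. Schur's test then gives property 2, and property 3 follows from the formula for $\mathcal K$. ∎

## 4. Proof of Theorem 1

The first lemma is a version of the tree construction in [V1], with a shorter proof.

**Lemma 3.** The family $\mathcal W(\Omega)$ can be made into a tree with root $W_0$ in which each $W\ne W_0$ touches its parent $\widehat W$. The union $\operatorname{Sh}(W)$ of $W$ and its descendants lies in $\Lambda W$, where $\Lambda=\Lambda(a,d)$.

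*Proof.* Let $D(W)$ be the infimum of $\sum_i1/\ell(R_i)$ over chains $(R_i)$ of consecutively touching Whitney cubes from $W$ to $W_0$.

Along a John curve starting at the centre of $W$, we have $\operatorname{dist}(\gamma(t),\partial\Omega)\ge c\max(t,\ell(W))$. So a Whitney cube of side $\ell$ met by this curve satisfies $\ell\ge c\ell(W)$ and lies within distance $C\ell$ of the centre of $W$. There are boundedly many such cubes of each size. Hence
$$1/\ell(W)\le D(W)\le C_1/\ell(W).$$

For $W\ne W_0$, choose a neighbour $\widehat W$ minimizing $D$. Then $D(\widehat W)=D(W)-1/\ell(W)\le(1-1/C_1)D(W)$. Since $D$ is bounded below, iteration reaches $W_0$. A descendant $k$ generations below $W$ has side at most $C_1(1-1/C_1)^k\ell(W)$. Summing over $k$ proves the inclusion. ∎

The second lemma is a standard duality argument.

**Lemma 4.** Let $Q_i$ be cubes containing pairwise disjoint sets $E_i$ with $|Q_i|\le C_1|E_i|$. Let $w_i\ge0$ vanish off $Q_i$ and satisfy $\langle w_i\rangle_{\tau,Q_i}\le C_1$, where $\tau>q$. Then, for $\beta_i\ge0$,
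$$\Big\|\sum\beta_iw_i\Big\|_q\le C\Big(\sum\beta_i^q|Q_i|\Big)^{1/q}.$$

*Proof.* For $u\ge0$,
$$\int u\sum\beta_iw_i\le C\sum\beta_i|Q_i|\langle u\rangle_{\tau',Q_i}\le C\int\Big(\sum\beta_i1_{E_i}\Big)M_{\tau'}u .$$
Apply Hölder's inequality and the boundedness of $M_{\tau'}$ on $L_{q'}$. ∎

We now prove Theorem 1 by a Calderón–Zygmund stopping argument.

**Step 1: stopping cubes.** For a dyadic cube $S$ contained in a cube of $\mathcal W(\Omega)$, put $G_S=\langle g\rangle_{\sigma,2S}$, $H_S=\langle v\rangle_{\tau,2S}$, and
$$O_S=\{M_\sigma(g1_{2S})>A_0G_S\}\cup\{M_\tau(v1_{2S})>A_0H_S\}.$$
Choose $A_0=A_0(d)$ so that $|O_S|\le|S|/2$. The *children* of $S$ are the cubes of $\mathcal W(O_S)$ contained in $S$. They partition $S\cap O_S$.

Let $\mathcal S$ consist of $\mathcal W(\Omega)$ and all successive children. The sets $E_S=S\setminus O_S$, $S\in\mathcal S$, are pairwise disjoint, and $|E_S|\ge|S|/2$. Almost every point lies in only finitely many cubes of $\mathcal S$.

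A child $R$ of $S$ satisfies $2R\subset2S$, and $24R$ contains a point outside $O_S$. Therefore
$$g\le A_0G_S,\quad v\le A_0H_S\quad\text{a.e. on }E_S;\qquad \langle g\rangle_{\sigma,2R}\le CG_S,\quad\langle v\rangle_{\tau,2R}\le CH_S.\tag{5}$$

For $W\in\mathcal W(\Omega)\setminus\{W_0\}$, put $G_W'=\langle g\rangle_{\sigma,5W}$ and $H_W'=\langle v\rangle_{\tau,\Lambda W}$. Integrating $\mathcal M_\Lambda(g,v)^\varkappa$ over the sets $E_S$, and then over the cubes $W$, gives
$$\sum_S(G_SH_S)^\varkappa|S|+\sum_W(G_W'H_W')^\varkappa|W|\le C\|\mathcal M_\Lambda(g,v)\|_\varkappa^\varkappa .$$
By Lemma 1, it suffices to factor $I_{g,v}$, with a bounded constant, through
$$\mathbf J=\bigoplus_SG_SH_SJ_S\ \oplus\ \bigoplus_WG_W'H_W'J_W .$$

**Step 2: decomposition.** Put $\mathbb E_Sy=1_{E_S}y+\sum_R1_RP_Ry$, where $R$ runs over the children of $S$. For $f\in X_g$, put $\pi_W=P_Wf-P_{\widehat W}f$. Telescoping along the stopping cubes and along the tree, and using $P_{W_0}f=0$, gives
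$$vf=\sum_{S\in\mathcal S}v\,\mathbb E_S(f-P_Sf)+\sum_{W\ne W_0}v\,1_{\operatorname{Sh}(W)}\pi_W\quad\text{a.e.}\tag{6}$$
Terms with $G_SH_S=0$ or $G_W'H_W'=0$ vanish, so we omit those coordinates of $\mathbf J$.

Note that $f\in W^r_{1,\rm loc}(\Omega)$. Multiply $f$ by a fixed cutoff in $C_c^\infty(\Omega)$ equal to $1$ near $2\overline S$, and apply Lemma 2 with $O=O_S$ and $\varepsilon=1$. Call the result $f_S$. By property 1, $\mathbb E_Sf_S=\mathbb E_Sf$ and $P_Sf_S=P_Sf$. Define
$$Vf=\Big(\big(G_S^{-1}(f_S-P_Sf)|_S\big)_S,\ \big((G_W')^{-1}B_W\pi_W\big)_W\Big),$$
$$U\big((y_S),(z_W)\big)=\sum_SH_S^{-1}v\,\mathbb E_Sy_S+\sum_W(H_W')^{-1}v\,1_{\operatorname{Sh}(W)}P_Wz_W .$$
These maps are linear, and (6) says that $I_{g,v}=U\mathbf JV$.

**Step 3: the bound for $V$.** Let $\varphi=|\nabla^rf|/g$ and $\Phi=M_{\sigma'}\varphi$. Since $\sigma'<p$, we have $\|\Phi\|_p\le C\|\varphi\|_p$.

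By Lemma 2 and (5), $|\nabla^rf_S|\le CG_S\Phi$ a.e. on $E_S$. On a child $R$,
$$|\nabla^rf_S|\le C\langle g\varphi\rangle_{1,2R}\le CG_S\inf_R\Phi .$$
Using (1) and $|R|\le2|E_R|$, we obtain
$$G_S^{-1}\|f_S-P_Sf\|_{Z(S)}\le C\|\Phi\|_{L_p(E_S\cup\bigcup_RE_R)} .$$
Each point lies in at most two of the sets on the right.

Since $\widehat W\subset5\overline W$, (1) and (2) also give
$$\|B_W\pi_W\|_{Z(W)}\le C|W|^{1/p}\langle g\varphi\rangle_{1,5W}\le CG_W'\|\Phi\|_{L_p(W)}.$$
Hence $\|V\|\le C$.

**Step 4: the bound for $U$.** The functions $H_S^{-1}v1_{E_S}y_S$ have disjoint supports and are bounded by $A_0|y_S|$.

For the terms coming from the children $R$ of $S$, apply Lemma 4 to the cubes $R$ and the sets $E_R$, with $w_R=v1_R/H_S$ and $\beta_R=\langle y_S\rangle_{q,R}$.

For the tree terms, apply Lemma 4 to the cubes $\Lambda W$ and the sets $W$, with $w_W=v1_{\operatorname{Sh}(W)}/H_W'$ and $\beta_W=\langle z_W\rangle_{q,W}$.

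By (1) and (5), these estimates give $\|U\|\le C$. ∎

## 5. The cube at critical smoothness

**Proposition 5.** In all cases, $s_n(T)\asymp s_n(N)\asymp\omega_n$.

*Proof.* By §2 it suffices to treat $T$. By [Vy], only the critical rates remain, and for these $1<p<q<\infty$.

By periodization, restriction and extension, $T$ and $(1-\Delta)^{-r/2}:L_p(\mathbb T^d)\to L_q(\mathbb T^d)$ factor through each other. Since $c_n(A)=d_n(A^*)$, the assertion for $c_n$ follows from the one for $d_n$ with exponents $(q',p')$. Also $a_n\ge\max(c_n,d_n)$. So we need only upper bounds for $d_n$ and $a_n$, and a lower bound for $d_n$.

**Upper bounds.** Let $1<p\le2<q$, and let $H^t_p$ denote the Bessel potential space. We use the embeddings $H^t_p\subset B^t_{p,2}$ and $B^0_{q,2}\subset L_q$ [BL, Theorem 6.4.4] and the wavelet description of Besov spaces [Me]. They show that the restriction $H^t_p(\mathbb R^d)\to L_q([0,1]^d)$ factors through the block diagonal operator, acting **between $\ell_2$-sums**, with blocks
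$$2^{-j(t+d/q-d/p)}\operatorname{id}:\ell_p^{K_j}\to\ell_q^{K_j},\qquad K_j\asymp2^{jd},\quad j\ge0 .$$
Gluskin's estimates [Gl] for $\operatorname{id}:\ell_p^K\to\ell_q^K$ are
$$d_m\le CK^{1/q}m^{-1/2},\qquad a_m\le CK^{\max(1/q,1/p')}m^{-1/2}.$$
Take $t=d/p$ for $d_m$, and $t=d\max(1/p,1/q')$ for $a_m$. Then every block has $s_m\le Cm^{-1/2}$.

Give dimension $m\asymp n/\log n$ to each of the first $C\log n$ blocks. For large $C$, the remaining blocks have norm at most $1/n$. The error is the supremum of the block errors, so $s_n\le C(\log n/n)^{1/2}$.

Now let $2<p<q$ and $r/d=\eta$. By [BL, Theorems 6.4.5 and 4.7.1],
$$H^r_p=[L_q,H_2^{d/2}]_{2\eta}\subset(L_q,H^{d/2}_2)_{2\eta,\infty}.$$
Thus, for any $\rho>0$, a function in the unit ball can be written as $f_0+f_1$ with $\|f_0\|_q+\rho\|f_1\|_{H_2^{d/2}}\le C\rho^{2\eta}$. Take $\rho=(\log n/n)^{1/2}$ and approximate $f_1$ by the case $p=2$, $t=d/2$. This gives $d_n(T)\le C(\log n/n)^\eta$.

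**Lower bound.** We use a trace argument of the kind found in [Gl], over about $\log n$ dyadic levels; compare [M1]. Let $n$ be large and fix $1<\alpha_1<\alpha_2<q/2$. Put
$$\mathcal J=\{j:n^{\alpha_1}\le2^{jd}\le n^{\alpha_2}\},\qquad m=n/|\mathcal J|\asymp n/\log n .$$

For a dyadic cube $I\subset[0,1]^d$, let $h_I$ equal $1$ and $-1$ on the two halves of $I$ in the first coordinate, and $0$ elsewhere. These functions are orthogonal. Let $\psi_I\in C_c^\infty(\operatorname{int}I)$ be rescaled copies of one function, with $(\psi_I,h_I)=|I|$.

Let $E\subset L_q\subset L_2$ have dimension at most $n$, and let $\Pi$ be the orthogonal projection onto $E$. Bessel's inequality gives $\sum_I|I|^{-1}\|\Pi h_I\|_2^2\le n$. So, for some $K=2^{jd}$ with $j\in\mathcal J$,
$$\sum_{|I|=1/K}\|\Pi h_I\|_2^2\le m/K .$$
Given $1\le k\le K$, put $\mu=k/K$ and select the $k$ cubes with the smallest terms. Averaging over signs gives a sum $u=\sum\pm h_I$ over these cubes with $\|\Pi u\|_2^2\le\mu m/K$. Let $f=\sum\pm\psi_I$, with the same signs.

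For $y\in E$, put $e=\|f-y\|_q$. Then $\|y\|_2\le C\mu^{1/2}+e$, and hence
$$\mu=(f-y,u)+(y,\Pi u)\le e\mu^{1/q'}+(C\mu^{1/2}+e)(\mu m/K)^{1/2}.$$
Since $m/K\to0$, it follows that $e\ge\frac14\min\{\mu^{1/q},(k/m)^{1/2}\}$. Also $\|\nabla^rf\|_p\le CK^{r/d}\mu^{1/p}$. So the deviation of the unit ball from $E$ is at least
$$cK^{-r/d}\mu^{-1/p}\min\{\mu^{1/q},(k/m)^{1/2}\}.\tag{7}$$

For large $n$ we have $m\le K\le m^{q/2}$. If $p\le2$ and $r/d=1/p$, take $k=1$. Then (7) equals $cm^{-1/2}$.

If $p>2$ and $r/d=\eta$, take $k=\lceil K(m/K)^{q/(q-2)}\rceil$. Then $\mu\asymp(m/K)^{q/(q-2)}$, and the two terms in the minimum are comparable. So (7) is comparable to $K^{-\eta}\mu^{1/q-1/p}\asymp m^{-\eta}$. ∎

## 6. Asymptotic constants

Put $\overline L(A)=\limsup s_n(A)/\omega_n$ and $\underline L(A)=\liminf s_n(A)/\omega_n$. Let $L$ denote either one. We follow the perturbation scheme of [BS].

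The inequality $s_{n+m}(A+B)\le s_n(A)+s_m(B)$ with $m=\lceil tn\rceil$ gives
$$L(A+B)\le(1+t)^\theta\big(L(A)+t^{-\theta}\,\overline L(B)\big),\qquad t>0.\tag{8}$$
Thus finite rank perturbations do not change $L$. Also, if $\overline L(A_k)$ is bounded and $\overline L(A_k-A_k')\to0$, then $L(A_k)-L(A_k')\to0$.

**Lemma 6.** If $(g,v)$ is admissible and $|E_k|\to0$, then $\overline L(I_{g,v1_{E_k}})\to0$. In particular, $\overline L(1_{E_k}N_Q)\to0$ and $\overline L(1_{E_k}T_Q)\to0$ for a fixed cube $Q$.

*Proof.* We have $\mathcal M_\Lambda(g,v1_{E_k})\le g^*M_\tau(v1_{E_k})$, where
$$g^*(x)=\sup\{\langle g\rangle_{\sigma,Q}:x\in Q,\ 2Q\subset\Omega\}.$$
The cubes in this supremum stay at distance at least $c\operatorname{dist}(x,\partial\Omega)$ from $\partial\Omega$. Hence $g^*<\infty$ a.e.

By the weak type inequality, $M_\tau(v1_{E_k})\to0$ in measure. So $\mathcal M_\Lambda(g,v1_{E_k})\to0$ in measure. It is dominated by $\mathcal M_\Lambda(g,v)$, so it tends to $0$ in $L_\varkappa$. Apply Theorem 1 and Proposition 5. ∎

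**Lemma 7.** For finite sums, $L(\bigoplus\lambda_iN_{Q_i})\le b\,L(\bigoplus\lambda_iT_{Q_i})$. In cases (E1)–(E3), $b$ may be replaced by $1$.

*Proof.* The first assertion follows from §2. For the second, (3) lets us assume that $\lambda_i=1$ and that the closed cubes are disjoint. Let $D$ be the union of their interiors, and denote the two sums by $N_D$ and $T_D$.

Take $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$. By Lemma 6 and (8), $L(\chi N_D)\to L(N_D)$ as $|D\setminus\{\chi=1\}|\to0$. So it suffices to prove $L(\chi N_D)\le L(T_D)$ for fixed $\chi$. We have
$$|\nabla^r(\chi f)|\le|\nabla^rf|+w_f,\qquad w_f=C_\chi\sum_{j<r}|\nabla^jf| .$$
Fix $\varepsilon>0$. The embedding $W^r_p(D)\subset W^{r-1}_p(D)$ is compact. Hence the domain of $N_D$ has a closed subspace $X_0$ of finite codimension on which $\|\nabla^r(\chi f)\|_p\le(1+\varepsilon)\|\nabla^rf\|_p$.

*Case (E1).* We get $c_{n+\operatorname{codim}X_0}(\chi N_D)\le(1+\varepsilon)c_n(T_D)$, which suffices.

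*Case (E3).* The orthogonal projection onto $X_0$ has norm $1$ and differs from the identity by an operator of finite rank. Composing with it gives $L(\chi N_D)\le(1+\varepsilon)L(T_D)$.

*Case (E2).* Here $p<\infty$ and $n^{-r/d}=o(\omega_n)$. We use a form of Lipschitz truncation; compare [AF]. For $f$ in the unit ball, put $u=\chi f$ and $O_k=\{M_1(\nabla^ru)>2^k\}$. The maximal theorem gives $\sum_k2^{kp}|O_k|\le C_\chi$. So, given $k_0$, some $k\in[k_0,2k_0]$ satisfies
$$2^{kp}|O_k|\le C_\chi/k_0 .$$
Since $\operatorname{supp}\chi$ is compact in $D$, we have $O_k\subset D$ for large $k_0$, uniformly in $f$.

Let $u_1=\mathcal Au$, where $\mathcal A$ comes from Lemma 2 for the set $O_k$ with parameter $1$. Then $u_1$ vanishes off $D$, and $|\nabla^ru_1|\le C2^k\le C4^{k_0}$. Moreover,
$$\|\nabla^r(u-u_1)\|_p\le1+\|w_f\|_{L_p(O_k)}+C2^k|O_k|^{1/p}.$$
The functions $w_f$ form a relatively compact subset of $L_p$. So the right side is at most $1+\varepsilon$ for a sufficiently large $k_0$ independent of $f$.

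Approximate $u-u_1$ from a nearly optimal subspace for $T_D$, and approximate $u_1$ by piecewise polynomials on a uniform grid. This gives
$$d_{n+m}(\chi N_D)\le(1+\varepsilon)d_n(T_D)+C_D4^{k_0}m^{-r/d}.$$
Take $m=\lceil\varepsilon n\rceil$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

**Lemma 8.** For each $h$ in a sequence tending to $0$, let $Q_i$ be finitely many cubes of side $h$. Let the numbers $\lambda_i$ lie in a fixed compact subset of $(0,\infty)$, and suppose that $\sum\lambda_i^\varkappa|Q_i|\to\Sigma\in(0,\infty)$. Then
$$\limsup_{h\to0}L\Big(\bigoplus\lambda_iT_{Q_i}\Big)\le\Sigma^{1/\varkappa}L(T)\le\liminf_{h\to0}L\Big(\bigoplus\lambda_iN_{Q_i}\Big).$$

*Proof.* After changing the $\lambda_i$ by factors arbitrarily close to $1$, we may assume that they lie in a finite set independent of $h$. Absorb them into the cubes by (3). The new cubes $Q_i'$ have boundedly many different side lengths, all $O(h)$. Write their total volume as $e^d$.

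Arrange the cubes of each size in layers, each a smallest square array covering the base $[0,e]^{d-1}$. Stack the complete layers, and put the boundedly many incomplete ones on top. The union contains a cube $Q^-$ and is contained in a cube $Q^+$, both of side $e+O(h)$.

Now $\bigoplus T_{Q_i'}$ factors through $T_{Q^+}$ with constant $1$. By restriction, $T_{Q^-}$ factors through $\bigoplus N_{Q_i'}$ with constant $1$, modulo finite rank. Apply (3). ∎

### Proof of Theorems 2 and 3(a)

Let $b$ be the constant of Lemma 7. We prove that
$$L(I_{g,v})\le b\,L(T)\|gv\|_\varkappa,\qquad\text{and, under (N),}\qquad L(I_{g,v})\ge b^{-1}L(T)\|gv\|_\varkappa.\tag{9}$$
Together with Proposition 5, this gives Theorem 2. In cases (E1)–(E3) we have $b=1$ and $L(T)=L(N)$, so (9) also gives Theorem 3(a).

Both halves use the following notation. Let $\Gamma\subset\Omega$ be a compact set of positive measure on which the restrictions of $g$ and $v$ are continuous. Fix $0<\varepsilon\le1$, and take $\mathcal A$ and $\mathcal K$ from Lemma 2 for $O=\Omega\setminus\Gamma$.

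Let $Q_i$ be the dyadic cubes of side $h$ that meet $\Gamma$, and let $D_h$ be their union. Then $|D_h\setminus\Gamma|\to0$ as $h\to0$.

Call $R\in\mathcal W(O)$ *near* if $2R$ meets $D_h$. In that case $\ell(R)\le h$, and for small $h$ the cube $24R$ contains a point $z_R\in\Gamma$. Every $o(1)$ below refers to $h\to0$ with $\Gamma$ and $\varepsilon$ fixed.

**Upper bound.** By the theorems of Lebesgue, Lusin and Egorov, we can choose $\Gamma$ with $|\Omega\setminus\Gamma|$ arbitrarily small so that $\langle g-g(z)\rangle_{\sigma,Q}\to0$ uniformly in $z\in\Gamma$ as $Q\ni z$ shrinks. Put
$$g_i=\varepsilon+\sup_{\Gamma\cap Q_i}g,\qquad v_i=\varepsilon+\sup_{\Gamma\cap Q_i}v .$$
Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $\Gamma$. For $f\in X_g$, put $F=\mathcal A(\zeta f)$ and $\varphi=|\nabla^rf|/g$. For small $h$, Lemma 2 gives, on $R\cap Q_i$,
$$|\nabla^rF|\le g(z_R)\,\mathcal K\varphi+C_\varepsilon\langle g-g(z_R)\rangle_{\sigma,2R}\,M_{\sigma'}\varphi .$$
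By uniform continuity, $g(z_R)\le g_i$ for small $h$. On $\Gamma$ we have $|\nabla^rF|=g\varphi$. Hence
$$g_i^{-1}|\nabla^rF|\le\mathcal K\varphi+o(1)M_{\sigma'}\varphi\quad\text{a.e. on }Q_i .$$
So the map $f\mapsto(g_i^{-1}(F-P_{Q_i}F))_i$ has norm at most $1+2\varepsilon$ for small $h$. Since $F=f$ on $\Gamma$, it follows that
$$L(I_{g,v1_\Gamma})\le(1+2\varepsilon)\,L\Big(\bigoplus g_iv_iN_{Q_i}\Big).\tag{10}$$
Also $\sum(g_iv_i)^\varkappa|Q_i|\to\int_\Gamma((g+\varepsilon)(v+\varepsilon))^\varkappa$. Apply Lemmas 7 and 8, and then let $\varepsilon\to0$. This gives $L(I_{g,v1_\Gamma})\le bL(T)\|gv\|_\varkappa$. Finally, let $|\Omega\setminus\Gamma|\to0$ and use Lemma 6.

**Lower bound.** We may assume that $\|gv\|_\varkappa>0$. Choose $\Gamma\subset\{gv>0\}$ on which the convergence in (N) is uniform. Such sets exhaust $\{gv>0\}$ in measure. Put $g_i=\inf_{\Gamma\cap Q_i}g$ and $v_i=\inf_{\Gamma\cap Q_i}v$. These numbers are bounded above and away from zero, independently of $h$.

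For $(u_i)$ in the domain of $\bigoplus T_{Q_i}$, put
$$f=\mathcal A\Big(\sum g_iu_i\Big),\qquad\psi=\sum|\nabla^ru_i| .$$
On $\Gamma$ we have $|\nabla^rf|\le g\psi$. On cubes $R$ that are not near, $\nabla^rf=0$. If $R$ is near, then $g_i\le(1+o(1))g(z_R)$ for every $Q_i$ meeting $2R$. Therefore, on $R$,
$$\frac{|\nabla^rf|}g\le(1+o(1))\Big[\mathcal K\psi+C_\varepsilon\Big(\frac{g(z_R)}g-1\Big)_+\langle\psi\rangle_{1,2R}\Big].$$
By the uniform convergence in (N), the last term has $L_p(R)$-norm $o(1)\|\psi\|_{L_p(2R)}$. Bounded overlap gives $\|\nabla^rf/g\|_p\le(1+2\varepsilon)\|\psi\|_p$ for small $h$.

On $\Gamma\cap Q_i$ we have $f=g_iu_i$ and $v\ge v_i$. Subtracting $P_{W_0}f$ is a finite rank change, so
$$L\Big(\bigoplus g_iv_i1_\Gamma T_{Q_i}\Big)\le(1+2\varepsilon)L(I_{g,v}).$$
The operator on the left differs from $\bigoplus g_iv_iT_{Q_i}$ by one that factors, with a bounded constant, through $1_{D_h\setminus\Gamma}T_Q$ for a fixed cube $Q\supset\Omega$. By Lemma 6 and (8), removing $1_\Gamma$ changes the left side by $o(1)$. Lemmas 7 and 8 now give
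$$b^{-1}L(T)\|gv\|_{L_\varkappa(\Gamma)}\le(1+2\varepsilon)L(I_{g,v}).$$
Let $\varepsilon\to0$ and let $\Gamma$ exhaust $\{gv>0\}$. This proves (9). ∎

### Proof of Theorem 3(b)

Put $1/u=(1/q-1/p)_+$. For a regular rate, $\theta+1/u=1/\varkappa$. Hölder's inequality gives
$$s_{n_1+\dots+n_k}\Big(\bigoplus_{i=1}^kA_i\Big)\le\big\|(s_{n_i}(A_i))_i\big\|_{\ell_u}.\tag{11}$$

Divide the unit cube into $k=m^d$ equal cubes and subtract the polynomial projection on each. By (3) and (11),
$$s_{k(n+\nu)}(N)\le k^{-\theta}s_n(N).$$
Letting $m\to\infty$ gives $\overline C\le(n+\nu)^\theta s_n(N)$ for every $n$. Hence $\overline C=\underline C=C_*$.

Next let $\alpha>L(A)$ and $\beta>\overline L(B)$. Apply (11) with $n_2=\lceil(\beta/\alpha)^\varkappa n_1\rceil$. Using $\theta+1/u=1/\varkappa$, we get $L(A\oplus B)^\varkappa\le\alpha^\varkappa+\beta^\varkappa$. Thus
$$L(A\oplus B)^\varkappa\le L(A)^\varkappa+\overline L(B)^\varkappa.\tag{12}$$
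In particular, $\overline L(\bigoplus\lambda_iN_{Q_i})\le C_*(\sum\lambda_i^\varkappa|Q_i|)^{1/\varkappa}$ for finite sums. Inserting this into (10) and passing to the same limits as before gives $\overline L(I_{g,v})\le C_*\|gv\|_\varkappa$.

It remains to bound $\underline L(I_{1,1})$ from below. By the John condition, every small ball centred on $\partial\Omega$ contains a ball of comparable radius lying in $\Omega$. So $\partial\Omega$ has no density points, and $|\partial\Omega|=0$.

Fix a cube $Q\supset\overline\Omega$. Choose finitely many disjoint cubes $Q_i\subset Q\setminus\overline\Omega$, and put $G=\Omega\cup\bigcup Q_i$. Modulo finite rank, $1_GN_Q$ factors through $I_{1,1}\oplus\bigoplus N_{Q_i}$ with constant $1$. We can make $|Q\setminus G|$ arbitrarily small. By Lemma 6 and (12),
$$C_*^\varkappa|Q|=\underline L(N_Q)^\varkappa\le\underline L(I_{1,1})^\varkappa+C_*^\varkappa(|Q|-|\Omega|).$$
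Therefore $\underline L(I_{1,1})\ge C_*|\Omega|^{1/\varkappa}$. ∎
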